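\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Decidability of the complex field with a power function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Stmt}{}[section]
\newenvironment{st}[1]{\begin{Stmt}{\bf #1}\ }{\end{Stmt}}
\newcommand{\pf}{\noindent{\sc Proof}\quad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\sV}{\mathsf V}
\newcommand{\sF}{\mathsf F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\parindent0mm
\parskip2mm
\maketitle

\begin{abstract}
Let $\lambda$ be any complex number. This paper proves that the first order theory of the field $\C$ with the multivalued function $x\mapsto x^\lambda$ is decidable, and that the same holds for $\C$ with all algebraic powers at once. The proof uses the recently announced proof of Schanuel's conjecture, which is not needed for $\lambda$ outside a countable set. For arbitrary finite sets of exponents, decidability is shown to be equivalent to an effective Mordell--Lang theorem for tori.
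\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a subfield of $\C$ that is finitely generated over $\Q$ or over $\Qb$. Such a field will be called a field of exponents. Following Zilber, denote by $\C^K$ the structure with two sorts $\sV$ and $\sF$, both with underlying set $\C$, linked by the map $\exp:\sV\to\sF$. The sort $\sV$ is a $K$-vector space, and $\sF$ is a field, here with a constant for every element of $K$. For $\lambda\in K$, the graph
\[ P_\lambda=\{(e^z,e^{\lambda z}) \mid z\in\C\} \]
of $x\mapsto x^\lambda$ is definable in $\C^K$. In formulas, elements of $K$ are written as rational expressions in fixed generators, and algebraic numbers are given by a minimal polynomial and an isolating rectangle.

The complex exponential field defines the ring $\Z$ and is therefore undecidable. This leaves the following complex form of Tarski's problem on exponentiation.

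\begin{st}{Problem}
Is the first order theory of $\C^K$ decidable? In particular, is the theory of $(\C,+,\cdot,P_\lambda)$ decidable?
\end{st}

Over the reals, Macintyre and Wilkie \cite{MW} derived the decidability of the exponential field from Schanuel's conjecture, and Jones and Servi \cite{JS} treated generic power functions unconditionally. Their methods rest on o-minimality, which $\C^K$ lacks. Zilber \cite{Zi1,Zi2} found complete axioms for fields with raising to powers, and showed under Schanuel's conjecture that they hold in $\C^K$ for $K\subset\R$. The existence theorem needed for nonreal exponents is due to Gallinaro \cite{Ga}; see also \cite{GK}. The axioms of \cite{Zi2} contain the finite sets of cosets given by Laurent's theorem, whose proof does not compute them. To my knowledge, decidability has not been established for any irrational $\lambda$, even assuming Schanuel's conjecture.

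A proof of Schanuel's conjecture has now been announced in \cite{OA}. It comes with a formal verification but has not yet been refereed. I use it as a theorem, and the results below depend on it. It enters only through inequality (\ref{sch}) and the proof of Corollary \ref{cor}.

\begin{st}{Definition}
Let $\CL=\{z\in\C \mid e^z\in\Qb\}$. The number $\nu(K)$ is the dimension over $K$ of the kernel of the multiplication map $K\otimes_\Q\CL\to\C$.
\end{st}

\begin{st}{Theorem I}
If $K$ is a field of exponents with $\nu(K)\le1$, then the theory of $\C^K$ is decidable. It remains decidable if finitely many arbitrary complex numbers are named by constants.
\end{st}

\begin{st}{Theorem II}
The following are equivalent.
\begin{enumerate}
\item For every finitely generated group $\Gamma\subset\Qb^*$, there is an algorithm that decides, given $n$ and a constructible subset of $\G_m^n$ over $\Qb$, whether this subset meets $\Gamma^n$.
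\item For every field of exponents $K$, the theory of $\C^K$ is decidable.
\end{enumerate}
\end{st}

\begin{st}{Corollary}\label{cor}
\begin{enumerate}
\item For every $\lambda\in\C$, the theory of $(\C,+,\cdot,P_\lambda)$ is decidable. So is the theory of $\C^K$ for every field of exponents of transcendence degree at most one.
\item There is an algorithm that decides whether a finite system of equations and inequations between exponential sums $\sum_j a_j\exp(\lambda_{j1}z_1+\cdots+\lambda_{jp}z_p)$, with all $a_j,\lambda_{jl}$ algebraic, has a solution in $\C^p$.
\end{enumerate}
\end{st}

\pf If $c_1,\ldots,c_n\in\CL$ are linearly independent over $\Q$, they are algebraically independent by Schanuel's conjecture. Hence $n\le \td K+\dim_K\sum Kc_j$, where $\td$ is the transcendence degree. Thus $\nu(K)\le\td K$, and Theorem I applies. Part 2 is contained in the case $K=\Qb$.

\medskip
The number $\lambda$ need not be computable: the algorithm depends on it only through finitely many data. No claim is made that these data can be found from $\lambda$, and no bound for the running time is obtained. If $\lambda$ is exponentially transcendental, which excludes countably many numbers, then \cite{BKW}, Theorem 1.3 gives $\nu(\Q(\lambda))=0$ and a lower bound that can replace (\ref{sch}). For such $\lambda$, the decidability of $(\C,+,\cdot,P_\lambda)$ is independent of \cite{OA}.

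For $\nu(K)\ge2$, I prove only the reduction in Theorem II. The preprint \cite{Sk} derives the decidability of the Skolem problem from an effective form of Vojta's conjecture. I have not determined whether that approach also gives statement 1 of Theorem II, and it is not used here.

Throughout, varieties are closed subvarieties of $\G_m^n$, and a coset is a translate of a subtorus. Tangent spaces are translated to the identity, so $T_wW$ is a linear subspace of $n$-space. Linear spaces keep their names under extension of scalars. For a subtorus $H$, let $\fh$ be its Lie algebra, and let $\pi_H$ denote both a homomorphism onto $\G_m^{n-\dim H}$ with kernel $H$ and its differential. For a linear space $L$ and an irreducible variety $W$, put
\[ \ex_H(L,W)=\dim\pi_HL+\dim\pi_HW-(n-\dim H). \]
The following results will be needed.

\begin{st}{Proposition}\label{tools}
\begin{enumerate}
\item If $z_1,\ldots,z_n\in\C$ are linearly independent over $\Q$, then
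\[ \td\Q(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n})\ge n. \]
\item Let $F$ be a field of characteristic zero with a set $\Delta$ of derivations and common field of constants $C$. Let $x_j\in F$ and $y_j\in F^*$, $j=1,\ldots,n$, satisfy $\partial y_j/y_j=\partial x_j$ for all $\partial\in\Delta$. If the $x_j$ are linearly independent over $\Q$ modulo $C$, then
\[ \td(C(x,y)/C)\ge n+\operatorname{rank}(\partial x_j)_{\partial,j}. \]
\item Let $L\subset\C^n$ be a linear subspace that lies in no hyperplane defined over $\Q$, and $W$ an irreducible complex variety with $\ex_H(L,W)\ge0$ for every subtorus $H$. Then $\exp(L)$ meets $W$.
\item If $\Gamma\subset\Qb^*$ is finitely generated and $Y\cap\Gamma^n$ is Zariski dense in the irreducible variety $Y$, then $Y$ is a coset.
\item Let $2\pi i,c_1,\ldots,c_r\in\CL$ be linearly independent over $\Q$, and $k$ the field generated by the $e^{c_j}$ and all roots of unity. The Galois group over $k$ of the field generated by all $e^{c_j/N}$ has finite index in $\hat\Z^r$, where $(a_j)$ acts by $e^{c_j/N}\mapsto e^{(c_j+2\pi i a_j)/N}$.
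\end{enumerate}
\end{st}

\pf These are \cite{OA}, Theorem 1.1; \cite{Ax}, Theorem 3; the main theorem of \cite{Ga}; Laurent's theorem \cite{La}; and the boundedness of the failure of maximality in Kummer theory, see \cite{PS}.

\section{Generic solutions}

This section gives a complete set of axioms for $\C^K$ in which all schemes but one are visibly enumerable. The method is that of \cite{Zi1,Zi2} and goes back to Hrushovski's predimension constructions.

For finite dimensional $\Q$-subspaces $A\subset B$ of $\C$, put
\[ \delta(B/A)=\dim_K(KB/KA)+\td\bigl(K(\exp B)/K(\exp A)\bigr)-\dim_\Q(B/A). \]
This function is additive in towers and satisfies $\delta(B+B'/B)\le\delta(B'/B\cap B')$. Since $\td(K(B)/K)\le\dim_KKB$, Proposition \ref{tools}.1 gives
\begin{equation}\label{sch}
\delta(B/0)\ge-\td K.
\end{equation}
Consider the spaces that contain $2\pi i$, the additional constants of sort $\sV$, and a logarithm of each nonzero additional constant of sort $\sF$. Fix one of them, $D$, for which $\delta(D/0)$ is minimal. Then
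\begin{equation}\label{strong}
\delta(B/D)\ge0\quad\mbox{for all } B\supset D.
\end{equation}
Let $\Omega\subset\C$ be the algebraic closure of $K(\exp D)$. Let $c_0=2\pi i,c_1,\ldots,c_r$ be a basis of $D_0=D\cap\CL$, and complete it by $d_1,\ldots,d_q$ to a basis of $D$. Put $\gamma_j=e^{c_j}$ and $\eta_j=e^{d_j}$. The $\eta_j$ are multiplicatively independent modulo $\Qb^*$.

\begin{st}{Lemma}\label{comp}
The field $\Omega$ has a computable presentation for which the inclusions of $K$ and $\Qb$, and the map $\exp:D\to\Omega$, are computable.
\end{st}

\pf The field $k=\Qb K(\eta_1,\ldots,\eta_q)$ is finitely generated over $\Qb$, hence computable. Taking divisors shows that $k^*/\Qb^*$ is free abelian. The group of $d\in\sum\Q d_j$ with $e^d\in k$ embeds into it and is therefore a lattice. Replace the $d_j$ by a basis of this lattice. Then the $\eta_j$ are independent in $k^*/k^{*N}$ for every $N$, and by Kummer theory all compatible systems of roots of the $\eta_j$ are conjugate over $k$.

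Take a computable algebraic closure of $k$ (\cite{Ra}) and compute one such system in it. Identify this closure with $\Omega$ by a $k$-isomorphism that takes the system to $(e^{d_j/N})$. Finally, for $c\in D_0$, the algebraic number $e^c$ is a root of a known polynomial and can be isolated numerically.

\medskip
Irreducible components, dimensions and closures of images of varieties over $\Omega$ are now computable. So are the linear relations over $\Q$ or $\Qb$ between elements of $\Omega$, and the partial derivatives with respect to a transcendence basis, since minimal polynomials over the corresponding rational function field can be computed. The $K$-linear relations between the basis elements of $D$ are finitely many data and will be regarded as known.

\begin{st}{Lemma}\label{ax}
Let $F,\Delta,C$ be as in Proposition \ref{tools}.2, $W$ an irreducible variety over an algebraically closed field $k\subset C$, and $L$ a linear space defined over $C$. Let $x\in L(F)$, and let $y\in W(F)$ be generic over $k$, with $\partial y/y=\partial x$ for all $\partial\in\Delta$. Put $\rho=\operatorname{rank}(\partial x_j)$. Then there is a subtorus $H$, nontrivial if $\rho>0$, such that
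\[ \dim(L\cap\fh)+\dim W-\dim\pi_HW\ge\dim H+\rho. \]
\end{st}

\pf The group $\Lambda=\{m\in\Z^n\mid m\cdot x\in C\}$ is saturated. Let $H$ be the subtorus it defines. Both $\pi_Hx$ and $\pi_Hy$ are constant, hence
\[ \td(C(x)/C)\le\dim(L\cap\fh),\qquad \td(C(y)/C)\le\dim W-\dim\pi_HW. \]
Apply Proposition \ref{tools}.2 to the $m\cdot x$ and $y^m$, where $m$ runs through a basis of $\Z^n$ modulo $\Lambda$.

\medskip
The next Lemma is a form of \cite{Ki}, Proposition 6.2.

\begin{st}{Lemma}\label{trans}
Let $L$ be a linear space and $W$ an irreducible variety over a countable algebraically closed field $k$ of characteristic zero. If $\ex_H(L,W)\ge0$ for all $H$, then $T_wW+L$ is the whole space at a generic point $w$ of $W$.
\end{st}

\pf Embed $k(w)$ into $\C$. Near a logarithm $z$ of $w$, the map $\exp^{-1}W\to\C^n/L$ has constant rank $s$. Its fibre through $z$ is a germ of a manifold of dimension $\rho=\dim W-s$. Let $F$ be the field of meromorphic functions on this germ, $z+x$ the tuple of coordinate functions, and $y=we^x$. The point $y$ specializes to $w$ and is therefore generic over $k$. Lemma \ref{ax} gives an $H$ with $0\le\ex_H(L,W)\le\dim L+s-n$, which is the claim.

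\begin{st}{Definition}
\begin{enumerate}
\item A pair $(a+L,W)$ consists of a linear subspace $L$ of $n$-space defined over $K$, a point $a\in(KD)^n$, and an irreducible variety $W\subset\G_m^n$ over $\Omega$. A solution is a point $z\in a+L$ with $e^z\in W$. The pair is overdetermined if $\dim L+\dim W<n$.
\item A system $(\ell,f)$ consists of $K$-linear forms $\ell_j=\sum_l\ell_{jl}x_l$, $j=1,\ldots,n$, in $p\ge0$ variables, and Laurent polynomials $f_1,\ldots,f_p$ in $w_1,\ldots,w_n$ with coefficients in $\sF$. Its Jacobian, equal to $1$ for $p=0$, is
\[ J(w)=\det\Bigl(\sum_j \ell_{jl}\,w_j\frac{\partial f_i}{\partial w_j}(w)\Bigr)_{i,l\le p}. \]
\end{enumerate}
\end{st}

Add constants for the elements of $D$ to the sort $\sV$, and for those of $\Omega$ to the sort $\sF$. Consider the following axiom schemes. In (E) and (G), the linear forms and the supports of the polynomials are fixed in each axiom, while the coefficients of the polynomials and the elements $b,b_i\in\sV$ are universally quantified.

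\begin{itemize}
\item[(B)] $\sV$ is a $K$-vector space, $\sF$ is an algebraically closed field, and $\exp$ is a homomorphism onto $\sF^*$. The constants give embeddings of the $K$-vector space $KD$ and of the field $\Omega$, and $\exp(c)=e^c$ for $c\in D$.
\item[(E)] Let $(\ell,f)$ be a system whose forms are linearly independent over $\Q$, let $g$ be a Laurent polynomial, and let $\ell'_1,\ldots,\ell'_u$ be nonzero $K$-linear forms. If $f(w)=0$ and $g(w)J(w)\ne0$ for some $w\in(\sF^*)^n$, then there is an $x\in\sV^p$ with $f(e^{\ell(x)})=0$, $g(e^{\ell(x)})\ne0$, and $\ell'_i(x)\ne b_i$ for all $i$.
\item[(G)] $\sV$ is not a finite union of sets of the form
\[ \{b+\ell_1(x)\mid f(e^{\ell(x)})=0,\ J(e^{\ell(x)})\ne0\}. \]
\item[(S)] For each overdetermined pair, a sentence saying that every solution satisfies one of finitely many specified equations $m\cdot z=c$, with $m\in\Z^n\setminus\{0\}$ and $c\in D$.
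\end{itemize}
The schemes (B), (E), (G) are recursively enumerable. The equations in (S) will be specified in Section 4.

\begin{st}{Lemma}\label{true}
The schemes (B), (E), (G) hold in $\C^K$.
\end{st}

\pf (B) is clear. Zeros with $J\ne0$ are isolated, so the sets in (G) are countable.

For (E), let $W$ be the component of $\{f=0\}$ through $w$. It is smooth at $w$, and $T_wW\oplus\ell(\C^p)=\C^n$. Choose $\theta_i\in\C$ such that the forms $\ell_j$ and $\theta_i\ell'_i$ together are linearly independent over $\Q$. In dimension $n+u+1$, put
\begin{align*}
L^*&=\{(\ell(x),(\theta_i\ell'_i(x))_i,x_0)\mid x\in\C^p,\ x_0\in\C\},\\
W^*&=\Bigl\{(y,y',y'')\in W\times\G_m^u\times\G_m \Bigm| y''=g(y)\prod_i(y'_i-e^{\theta_ib_i})\Bigr\}.
\end{align*}
The variety $W^*$ is irreducible. At a point above $w$ it is smooth, and its tangent space together with $L^*$ spans the whole space. Hence $\ex_H(L^*,W^*)\ge0$ for all $H$, and Proposition \ref{tools}.3 gives the required $x$.

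\begin{st}{Proposition}\label{complete}
For any choice of the equations in (S), any two models of (B), (E), (G), (S) are elementarily equivalent.
\end{st}

\pf In a model, $A$ and $B$ will denote finite dimensional $\Q$-subspaces of $\sV$ containing $D$. Put $k_A=\Omega(\exp A)$, and define $\delta$ as before. Call $A$ strong if $\delta(B/A)\ge0$ for all $B\supset A$. If $\delta(B/D)<0$, a basis of $B$ modulo $D$ solves an overdetermined pair, contrary to (S). So $D$ is strong. By minimizing $\delta$, every finite set lies in a strong space.

\smallskip
{\em Equations for an extension.} Let $A$ be strong, $\delta(B/A)=0$, and $z=(z_1,\ldots,z_n)$ a basis of $B$ modulo $A$. Write the smallest $K$-affine space over $KA$ containing $z$ as $a+\ell(\sV^p)$, with $a\in(KA)^n$ and $\ell$ injective. The locus $W$ of $e^z$ over $k_A$ has dimension $n-p$. For the image of $\ell$ and the geometric component of $W$ through $e^z$, the number $\ex_H$ is the predimension over $A$ of the space spanned by $A$ and the coordinates of $\pi_Hz$. It is thus nonnegative, and Lemma \ref{trans} applies. Taking local generators of the ideal of $W$ at its generic point, we obtain $f_1,\ldots,f_p,g$ with coefficients in $k_A$ such that
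\begin{equation}\label{eqs}
f(e^z)=0,\qquad g(e^z)J(e^z)\ne0,\qquad g\,I(W)\subset(f_1,\ldots,f_p).
\end{equation}

\smallskip
{\em Back and forth.} We may take both models $\aleph_1$-saturated. Consider the isomorphisms $\sigma$ between strong spaces $A,A'$ of the two models. By this is meant a $K$-linear isomorphism $KA\to KA'$ over $D$ that maps $A$ onto $A'$, together with a field isomorphism $k_A\to k_{A'}$ over $\Omega$, commuting with $\exp$ on $A$. The identity of $D$ is one. These maps preserve the unnested atomic formulas on $A\cup k_A$, and $\exp$ is surjective. By symmetry, it therefore suffices to extend $\sigma$ to any strong $B\supsetneq A$, with strong image. We may assume that no strong space lies strictly between $A$ and $B$.

Let $z\in B\setminus A$, and let $B_1$ minimize $\delta(B_1/A)$ among the spaces between $A+\Q z$ and $B$. For every $B_2\supset B_1$,
\[ \delta(B_2/B_1)\ge\delta(B_2+B/B)+\delta(B_2\cap B/B_1)\ge0. \]
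So $B_1$ is strong, and $B$ is the only minimizer. As $\delta(A+\Q z/A)\le1$, either $\delta(B/A)=0$, or $B=A+\Q z$ and $\delta(B/A)=1$.

\smallskip
{\em Case 1: $B=A+\Q z$ and $\delta(B/A)=1$.} Then $z\notin KA$, and $e^z$ is transcendental over $k_A$. By (G) and saturation, choose $z'$ outside all sets in (G) with parameters in the countable set $KA'\cup\Omega(\exp KA')$. The case $p=0$ gives $z'\notin KA'$. Suppose that some $B'\supset A'+\Q z'$ had $\delta(B'/A')=0$. Applying (\ref{eqs}) to a basis beginning with $z'$ would put $z'$ into the set given by $b=a_1$ and the polynomials $f(e^aw)$. Hence $\delta(B'/A')\ge1$ for all such $B'$. It follows that $A'+\Q z'$ is strong and that $e^{z'}$ is transcendental over $k_{A'}$. Extend $\sigma$ by $z\mapsto z'$ and $e^{z/N}\mapsto e^{z'/N}$ for all $N$.

\smallskip
{\em Case 2: $\delta(B/A)=0$, and there is a $z\in(B\cap KA)\setminus A$.} Since $A$ is strong, $e^z$ is transcendental over $k_A$ and $\delta(A+\Q z/A)=0$. So $A+\Q z$ is strong and equals $B$. In the same way, $z'=\sigma z$ has transcendental exponential over $k_{A'}$, and $A'+\Q z'$ is strong. Extend $\sigma$ as in Case 1.

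\smallskip
{\em Case 3: $\delta(B/A)=0$ and $B\cap KA=A$.} Let $z$ be a basis of $B$ modulo $A$, let $X$ be the smallest $K$-affine space over $KA$ containing it, and let $W_N$ be the locus of $e^{z/N}$ over $k_A$. Consider the conditions
\[ z'\in\sigma X,\qquad e^{z'/N}\in\sigma W_N\ \ (N\ge1),\qquad m\cdot z'\ne b\ \ (0\ne m\in\Z^n,\ b\in A'). \]
The condition for $N$ implies those for the divisors of $N$. To satisfy finitely many conditions, it is thus enough to consider one $N$ and finitely many inequations.

Take $a,\ell,f,g$ as in (\ref{eqs}) for the basis $z/N$. The $\ell_j$ are linearly independent over $\Q$ because $B\cap KA=A$. By the Nullstellensatz, $\sigma f=0$, $\sigma(gJ)\ne0$ has a solution in the second model, and $\sigma J$ is the Jacobian of $(\ell,\sigma f)$ because $\sigma$ fixes $K$. Apply (E) to $(\sigma f)(e^{\sigma a}w)$, $(\sigma g)(e^{\sigma a}w)$ and the forms $Nm\cdot\ell$. This yields a point $z'=N(\sigma a+\ell(x))$ that satisfies the finitely many conditions.

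By saturation, some $z'$ satisfies all of them. The space $B'$ spanned by $A'$ and $z'$ has dimension $n$ modulo $A'$, so
\[ 0\le\delta(B'/A')\le\dim X+\dim W_N-n=0. \]
Hence $B'$ is strong, $z'$ is generic in $\sigma X$ over $KA'$, and every $e^{z'/N}$ is generic in $\sigma W_N$ over $k_{A'}$. Thus $z\mapsto z'$ extends $\sigma$.

\section{Special solutions}

It remains to compute equations for (S). Fix an overdetermined pair $(a+L,W)$, and consider its solutions in $\C^n$. The essential point is that the inequality $\dim L+\dim W<n$ leaves room to enlarge $L$ by one arbitrary direction.

\begin{st}{Definition}
A Laurent polynomial $g$ over $\Omega$, not identically zero on $W$, is rigid for $(L,W)$ if the following holds in every differential field $(F,\partial)$ whose constants contain $\Omega$: if $y\in W(F)$, $g(y)\ne0$, and $\partial y/y\in L+Fv$ for a constant vector $v$, then $\partial y=0$.
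\end{st}

\begin{st}{Lemma}\label{dich}
One can compute either a nontrivial subtorus $H$ with $\ex_H(L,W)<0$, or a rigid $g$. The second output occurs only if $L\cap\Q^n=0$.
\end{st}

\pf If $L$ contains a nonzero rational vector, take the corresponding subtorus of dimension one. Otherwise search for $H$ and $g$ simultaneously. Rigidity of $g$ says that one sentence follows from a recursive set of axioms. By the completeness theorem, the rigid $g$ can therefore be enumerated.

Suppose that there is none. Since $I(W)$ is prime, compactness gives $F,y,v$ as in the definition, with $y$ generic in $W$ over $\Omega$ and $\partial y\ne0$. Let $L_1$ be spanned by $L$ and $v$. After adjoining primitives to $F$, there is an $x\in L_1(F)$ with $\partial x=\partial y/y$. Apply Lemma \ref{ax} with $\rho=1$. As $\dim(L_1\cap\fh)\le\dim(L\cap\fh)+1$, we get a nontrivial $H$ with
\[ \dim(L\cap\fh)+\dim W-\dim\pi_HW\ge\dim H. \]
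This says $\ex_H(L,W)\le\dim L+\dim W-n<0$. So the search ends.

\medskip
For the rest of this section, assume that $L\cap\Q^n=0$ and that $g$ is rigid.

\begin{st}{Lemma}\label{tangent}
Let $F\supset\Omega$ be algebraically closed, $Y\subset W$ an irreducible subvariety over $F$ on which $g$ does not vanish identically, and $v\in F^n$. At the generic point $y$ of $Y$, the space $T_yY$ meets the span of $L$ and $v$ only in $0$. In particular, $Y$ is not a coset of positive dimension.
\end{st}

\pf The vectors of $T_yY$ are the $\partial y/y$ for the $F$-derivations $\partial$ of $F(y)$. For a coset, take $v$ in its Lie algebra.

\medskip
The following reduction corresponds to the case analysis in Section 5 of \cite{Zi2}.

\begin{st}{Lemma}\label{inD}
Every solution $z$ with $g(e^z)\ne0$ lies in $D^n$.
\end{st}

\pf Let $N\subset\Q^n$ be the subspace annihilated by all $m\in\Z^n$ with $m\cdot z\in D$, and let $B$ be spanned by $D$ and the $z_j$. Then $\dim_\Q B/D=\dim N$ and $\dim_KKB/KD\le\dim(L\cap N)$. The locus $Y$ of $e^z$ over $\Omega$ lies in $W$, and its tangent spaces lie in $N$. By (\ref{strong}),
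\[ \dim Y+\dim(L\cap N)\ge\dim N. \]
A nonzero rational vector $v\in N$ would not lie in $L$. The span of $L\cap N$ and $v$ would then meet the generic tangent space of $Y$ nontrivially, contrary to Lemma \ref{tangent}. Hence $N=0$.

\medskip
To control the coefficients of $d_1,\ldots,d_q$, the group $\exp D$ is replaced by a group defined by differential equations, an idea of Buium \cite{Bu}.

\begin{st}{Lemma}\label{ff}
One can compute a finite set $\Sigma\subset D^n$ such that every solution $z$ with $g(e^z)\ne0$ lies in $\Sigma+D_0^n$.
\end{st}

\pf Let $\partial_1,\ldots,\partial_s$ be the partial derivatives of $\Omega$ with respect to a transcendence basis over $\Qb$. Extend $\eta_1,\ldots,\eta_q$ to $\eta_1,\ldots,\eta_{q'}$ by a transcendence basis of $\Omega$ over $\Qb(\eta_1,\ldots,\eta_q)$. These elements are multiplicatively independent modulo $\Qb^*$. Taking residues shows that the forms $d\eta_j/\eta_j$ are linearly independent over $\Qb$.

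Let $F\supset\Omega$ be any field with derivations extending the $\partial_i$, and $C$ its field of constants. Suppose that
\begin{equation}\label{de}
y\in W(F),\quad g(y)\ne0,\quad t_1,\ldots,t_q\in C^n,\quad
\frac{\partial_iy}{y}=\sum_{j=1}^qt_j\frac{\partial_i\eta_j}{\eta_j}\quad(i\le s).
\end{equation}
I claim that all $t_j$ are rational. Enlarging $F$, and possibly $C$, choose $x_1,\ldots,x_{q'}$ with $\partial_ix_j=\partial_i\eta_j/\eta_j$. A differential field is linearly disjoint, over its own constants, from the constants of any extension. Hence the $x_j$ are linearly independent over $C$ modulo $C$.

Let $\Lambda$ be the saturated group of $m\in\Z^n$ with $m\cdot t_j\in\Q$ for all $j$, and let $m_1,\ldots,m_h$ be a basis of $\Z^n$ modulo $\Lambda$. The $q'+h$ elements $x_j$ and $\sum_j(m_l\cdot t_j)x_j$ are linearly independent over $\Q$ modulo $C$. Their derivatives are the logarithmic derivatives of the $\eta_j$ and the $y^{m_l}$, and form a matrix of rank $s$. Proposition \ref{tools}.2 gives
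\[ \td(C(x,\eta,y)/C)\ge q'+h+s,\quad\mbox{hence}\quad \td(C\Omega(y)/C\Omega)\ge h. \]
For $m\in\Lambda$, a power of $y^m$ is a constant times a monomial in the $\eta_j$. So the locus of $y$ over the algebraic closure of $C\Omega$ lies in a coset of dimension $h$, and equals this coset. By Lemma \ref{tangent}, $h=0$, which proves the claim.

By compactness, there is a finite set of rational tuples such that (\ref{de}) provably implies that $(t_1,\ldots,t_q)$ belongs to it. Such a set can be found by enumerating proofs. By Lemma \ref{inD}, a solution with $g(e^z)\ne0$ has the form $z_0+\sum t_jd_j$, with $z_0\in D_0^n$ and $t_j\in\Q^n$. Then $y=e^z$ satisfies (\ref{de}) with $F=\Omega$, and the Lemma follows.

\medskip
Put $U=D_0^n\cap L$. Write $u\in U$ as $\sum_{j=0}^rt_jc_j$ with $t_j\in\Q^n$, and put $t(u)=(t_1,\ldots,t_r)$. The map $t$ is injective, because $L\cap\Q^n=0$. The next step is an effective form of the use of Kummer theory in \cite{La}.

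\begin{st}{Lemma}\label{kummer}
Let $c\in D^n$ be such that $Y=e^{-c}W$ is defined over $\Qb$. One can compute a lattice $U_1\subset U$ that contains every $u\in U$ with $e^u\in Y$ and $g(e^{c+u})\ne0$.
\end{st}

\pf Let $M_0$ be the index in Proposition \ref{tools}.5, which depends only on the basis of $D_0$. Choose equations for $Y$, with exponents in a finite set $E\subset\Z^n$ and coefficients in a number field of degree $M_1$. Put $M=(M_0M_1)!$. Every element of $M\hat\Z^r$ is then induced by an automorphism of $\Qb$ that fixes these coefficients and all roots of unity.

Fix $j\ge1$ and put $\zeta=e^{2\pi iMt_j}$. By the above, $e^u\zeta^b\in Y$ for all $b\in\Z$. If $\sum f_mw^m$ is one of the equations, the nonvanishing of Vandermonde determinants gives
\[ \sum_{m\in E,\ \zeta^m=\xi}f_m\,e^{m\cdot u}=0\quad\mbox{for every }\xi. \]
Let $\Lambda$ be generated by the differences $m-m'$ with $m,m'\in E$ and $\zeta^m=\zeta^{m'}$, and let $G$ be the algebraic subgroup defined by $\Lambda$. Then $\zeta\in G$ and $e^uG\subset Y$. By Lemma \ref{tangent}, $G$ is finite. Hence $\Lambda$ has finite index, and $[\Z^n:\Lambda]\,Mt_j\in\Z^n$. Only finitely many $\Lambda$ arise from $E$. This gives a computable common denominator for $t(u)$.

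\medskip
The size of $u$ will be bounded by the following Proposition, which is of the type of the Manin--Demjanenko theorem. It is a local and effective variant of Habegger's bounded height theorem \cite{Ha}. Since nondegeneracy is assumed for some subspaces only, a full proof is given in the appendix.

\begin{st}{Proposition}\label{height}
Let $Y\subset\G_m^n$ be irreducible over $\Qb$, and $R\subset(\Q^n)^r$ a linear subspace. Suppose that for every $t\in R\otimes\R$ there is a smooth point $y\in Y(\C)$ with
\[ T_yY\cap(\C t_1+\cdots+\C t_r)=0. \]
Then one can compute a proper closed subset $Z\subset Y$ and a bound for all $t\in R$ such that $\exp(\sum_{j=0}^rt_jc_j)\in Y\setminus Z$ for some $t_0\in\Q^n$.
\end{st}

\section{Proof of the main Theorems}

\begin{st}{Proposition}\label{uniform}
Assume that $\nu(K)\le1$, or that statement 1 of Theorem II holds. Given an overdetermined pair, one can compute finitely many equations $m\cdot z=c$, with $m\in\Z^n\setminus\{0\}$ and $c\in D$, such that every complex solution satisfies one of them.
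\end{st}

\pf Use induction on $n$, and for fixed $n$ on $\dim W$. If Lemma \ref{dich} returns a subtorus $H$, then $(\pi_H(a+L),\overline{\pi_HW})$ is an overdetermined pair in smaller dimension. Its equations pull back to the required ones.

Otherwise we have a rigid $g$, and $L\cap\Q^n=0$. It suffices to compute a proper closed subset $W_1\subset W$ and a finite subset of $D^n$ that contains all solutions with $e^z\notin W_1$. Indeed, the induction hypothesis applies to the components of $W_1$, and each remaining point satisfies an equation $z_1=c$.

Include the zeros of $g$ in $W_1$. By Lemma \ref{ff} and linear algebra, the other solutions lie in finitely many computable sets $c+U$ with $c\in D^n$. Fix one of them and put $Y=e^{-c}W$. If $c+u$ is a solution, then $e^u$ is a point of $Y$ with algebraic coordinates. Expand the equations of $Y$ in a $\Qb$-basis of the span of their coefficients. The components define a closed set $Y'\subset Y$ over $\Qb$ that contains all these points. If $Y'\ne Y$, add $e^cY'$ to $W_1$. We may thus assume that $Y$ is defined over $\Qb$, and by Lemma \ref{kummer} that $u$ lies in a known lattice $U_1$.

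\smallskip
Suppose that $\nu(K)\le1$. Then all $K$-linear relations between $c_0,\ldots,c_r$ are multiples of one vector $\varrho\in K^{r+1}$, possibly zero. Write $L=\ker A$ with a matrix $A$ over $K$. For $u\in U$, we have $\sum_j(At_j)c_j=0$. So every row of the matrix
\[ (At_0,\ldots,At_r) \]
lies in $\C\varrho$. This linear condition also holds on $U\otimes\R$, and it forces the rank to be at most one. Hence, for every $t\in t(U)\otimes\R$, there is a single $v\in\C^n$ with
\[ t_1,\ldots,t_r\in L+\C v. \]
By Lemma \ref{tangent} with $F=\C$, the tangent space of $W$ at a general point meets $L+\C v$ trivially, and the same is true for its translate $Y$. So Proposition \ref{height} applies with $R=t(U)$. Add $e^cZ$ to $W_1$. The remaining $u$ form a finite computable subset of $U_1$.

\smallskip
Suppose instead that statement 1 of Theorem II holds. If $Y$ is a point, the hypothesis of Proposition \ref{height} is trivially satisfied, and we conclude as before. Otherwise choose $N\ge1$ with $NU_1\subset\sum_{j=0}^r\Z^nc_j$, and let $\Gamma$ be generated by $\gamma_1,\ldots,\gamma_r$. The points $e^{Nu}$ lie in $\Gamma^n\cap Y_N$, where $Y_N$ is the image of $Y$ under the $N$-th power map. By Lemma \ref{tangent}, $Y$ is not a coset, so neither is $Y_N$. By Proposition \ref{tools}.4, some polynomial over $\Qb$ vanishes on $\Gamma^n\cap Y_N$ but not on $Y_N$. The assumed algorithm recognizes such a polynomial, so one can be found by search. Its pullback defines a proper closed subset $Z\subset Y$ containing all the points $e^u$. Add $e^cZ$ to $W_1$.

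\medskip
\pf {\sc of Theorem I}\quad Use the equations of Proposition \ref{uniform} in (S). The set of axioms (B), (E), (G), (S) is then recursively enumerable. It holds in $\C^K$, with the constants for $D$ and $\Omega$, by Lemma \ref{true} and Proposition \ref{uniform}. It is complete by Proposition \ref{complete}. A sentence is therefore decided by searching for a proof of it or of its negation. By the choice of $D$, the additional constants of the Theorem are among those for $D$ and $\Omega$.

\medskip
\pf {\sc of Theorem II}\quad If statement 1 holds, Proposition \ref{uniform} is available for every $K$, and the preceding proof gives statement 2.

Conversely, let $\Gamma\subset\Qb^*$ be generated by $e^{2\pi i\lambda_1},\ldots,e^{2\pi i\lambda_k}$, and put $K=\Qb(\lambda_1,\ldots,\lambda_k)$. Then
\[ \Gamma=\{\exp(\lambda_1x_1+\cdots+\lambda_kx_k)\mid e^{x_1}=\cdots=e^{x_k}=1\} \]
is definable in $\C^K$, and every algebraic number is named by a constant. So each question in statement 1 can be written as a sentence about $\C^K$.

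\appendix
\section{Proof of Proposition \ref{height}}

Let $v$ run through the places of a number field containing $\gamma_1,\ldots,\gamma_r$. Normalize the absolute values so that the product formula holds and the absolute logarithmic height is $h(\alpha)=\sum_v\log^+|\alpha|_v$. For $t\in(\R^n)^r$ and a finite nonempty set $E\subset\Z^n$, put
\[ \phi_v(t)=\sum_{j=1}^rt_j\log|\gamma_j|_v,\qquad
   h(t)=\frac12\sum_v|\phi_v(t)|_1,\qquad
   h_E(t)=\sum_v\max_{m\in E}m\cdot\phi_v(t). \]
These sums are finite. The $\gamma_j$ are multiplicatively independent, and the logarithmic embedding of a group of $S$-units has discrete image, so $h$ is a norm. For rational $t_j$ and $P=\exp(\sum_{j=0}^rt_jc_j)$, we have $h(t)=\sum_ih(P_i)$, and $h_E(t)$ is the projective height of $(P^m)_{m\in E}$. This settles the case that $Y$ is a point. Assume from now on that $s=\dim Y\ge1$ and $R\ne0$.

Denote by $\CR(E)$ the $\Qb$-vector space of functions on $Y$ spanned by the monomials $w^m$, $m\in E$. For a subspace $N\subset\R^n$ and $0<\epsilon\le1$, put
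\[ E(M,\epsilon)=\{m\in\Z^n\mid |m|_\infty\le M,\ |m\cdot x|\le\epsilon M|x|_1\ \mbox{for all } x\in N\}. \]
The degree estimate in the next proof follows the method of \cite{Ha}.

\begin{st}{Lemma}\label{count}
Suppose that $T_yY\cap(N\otimes\C)=0$ at a smooth point $y$. There is a $\kappa_1>0$, independent of $\epsilon$, such that $\dim\CR(E(M,\epsilon))\ge\kappa_1M^s$ whenever $M$ is sufficiently large in terms of $\epsilon$.
\end{st}

\pf Choose a real $(s\times n)$-matrix $\psi_0$, with entries of absolute value less than $1$, that vanishes on $N$ and is invertible on $T_yY$. Let $\tilde Y$ be a neighbourhood of a logarithm of $y$ in $\exp^{-1}Y$ on which $\exp$ is injective. By the inverse function theorem, there is a $\beta>0$ such that $\psi(\tilde Y)$ contains a ball of radius $\beta$ for every $\psi$ near $\psi_0$. Choose such a $\psi$ with rational entries of absolute value at most $1$, and with $|\psi x|_\infty\le\epsilon|x|_1$ for $x\in N$. Let $Q$ be a large common denominator of its entries.

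The matrix $Q\psi$ defines a homomorphism $\chi:\G_m^n\to\G_m^s$. A ball of radius $Q\beta$ contains at least $\kappa_2Q^s$ translates of the concentric unit ball by elements of $2\pi i\Z^s$, where $\kappa_2>0$ depends only on $\beta$ and $s$. So every point of some nonempty open subset of $\G_m^s(\C)$ has at least $\kappa_2Q^s$ preimages in $Y$. Hence $\chi|_Y$ is dominant and generically finite, of degree $d\ge\kappa_2Q^s$.

Choose monomials $w^{m_1},\ldots,w^{m_d}$ that form a basis of $\Qb(Y)$ over $\chi^*\Qb(\G_m^s)$. The monomials with exponents
\[ m_i+Q\,b\psi,\qquad 1\le i\le d,\quad b\in\Z^s,\quad |b|_\infty\le\frac{M}{2sQ}, \]
are linearly independent on $Y$. These exponents lie in $E(M,\epsilon)$ as soon as $|m_i|_\infty\le\epsilon M/2$ for all $i$. Their number is at least $d\,(M/2sQ)^s\ge\kappa_2(2s)^{-s}M^s$.

\medskip
Define a certificate to consist of a finite set $E$, an integer $k\ge1$, and for each $i=1,\ldots,n$ a relation
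\[ \sum_{l=0}^{I}a_{il}\,w_i^{kl}=0\quad\mbox{on } Y,\qquad a_{il}\in\CR(E)\ \mbox{not all zero}. \]
Certificates can be enumerated. Each one determines a proper closed subset of $Y$, namely the set where for some $i$ all the $a_{il}$ vanish. If $P=\exp(\sum t_jc_j)\in Y$ lies outside this subset, then $P_i^k$ is a root of the nonzero polynomial with coefficients $a_{il}(P)$. The height of a root exceeds the projective height of the coefficients by at most $\log2$, and the coefficients are fixed linear forms in the $P^m$, $m\in E$. Summing over $i$ gives
\begin{equation}\label{cert}
k\,h(t)-n\,h_E(t)\le\kappa_3,
\end{equation}
where $\kappa_3$ can be computed from the certificate.

\begin{st}{Lemma}\label{exists}
For every nonzero $t\in R\otimes\R$, there is a certificate with $k\,h(t)>n\,h_E(t)$.
\end{st}

\pf Let $N=\sum\R t_j$. By hypothesis, Lemma \ref{count} applies to $N$. The Hilbert function of $Y$ gives a $\kappa_4$ such that the monomials with $|m|_\infty\le2M$ span a space of dimension at most $\kappa_4M^s$ on $Y$, for all $M\ge1$. First choose $I\ge1$ with $(I+1)\kappa_1>\kappa_4$, then $\epsilon<1/(2nI)$, and then a large $k$. Put $M=Ik$ and $E=E(M,\epsilon)$.

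For each $i$, the linear map $(a_l)\mapsto\sum_la_lw_i^{kl}$ sends $\CR(E)^{I+1}$ into a space of smaller dimension. It thus has a nonzero kernel, which provides a certificate. All $\phi_v(t)$ lie in $N$, so
\[ n\,h_E(t)\le2n\epsilon M\,h(t)<k\,h(t). \]

\medskip
Now enumerate the certificates, and let $\Phi_j$ be the maximum of the functions $k\,h-n\,h_E$ over the first $j$ of them. By Lemma \ref{exists} and compactness, some $\Phi_j$ is positive on the unit sphere of $R\otimes\R$. Each $\Phi_j$ can be evaluated to any precision and has a computable Lipschitz constant. By evaluating the $\Phi_j$ on finer and finer nets, one therefore finds a $j$ and a rational $\kappa_5>0$ with $\Phi_j\ge\kappa_5$ on the sphere. By homogeneity, $\Phi_j(t)\ge\kappa_5|t|$ for all $t\in R$.

Let $Z$ be the union of the closed subsets belonging to the first $j$ certificates. It is a proper subset, since $Y$ is irreducible. For $P\in Y\setminus Z$, inequality (\ref{cert}) gives a computable upper bound for $\Phi_j(t)$, and hence for $|t|$.

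\end{document}
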